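# Strongly increasing sequences in ${}^\omega\omega$ can have every length below $\omega_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Lambie-Hanson asked whether there can be a strongly increasing sequence of length $\omega_3$. We show that in a cardinal-preserving extension of $L$ there are strongly increasing sequences of functions from $\omega$ to $\omega$ of every length less than $\omega_4$. Length $\omega_4$ is known to be impossible.

## 1. Introduction

For ordinal-valued functions $f,g$ on $\omega$, write $f<_n g$ if $f(i)<g(i)$ for all $i\ge n$, and $f<^*g$ if $f<_ng$ for some $n$. Larson and Lambie-Hanson [LL25] studied the following notion, which comes from Shelah's pcf theory.

**Definition 1.1.** A $<^*$-increasing sequence $\langle f_\alpha:\alpha<\theta\rangle$ is *strongly increasing* if for every limit ordinal $\beta<\theta$ there are a club $E_\beta\subseteq\beta$ and $n_\beta<\omega$ such that $f_\alpha<_{n_\beta}f_\beta$ for all $\alpha\in E_\beta$. We call it *uniform* if we can take $n_\beta=0$ for every $\beta$.

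In $\prod_n\omega_n$ one can build such a sequence of length $\aleph_{\omega+1}$ by taking pointwise suprema along clubs. That method is not available in ${}^\omega\omega$. It is proved in [LL25] that there is no strongly increasing sequence of length $\omega_4$ in ${}^\omega\omega$, and that one of length $\omega_2$ can be obtained by forcing with a variation of $\mathbb P_{\max}$ over a model of determinacy. The consistency of length $\omega_3$ is left open there. We prove the following.

**Theorem 1.2.** *Assume $V=L$. There is a cardinal-preserving forcing of size $\omega_3$ which forces that for every $\theta<\omega_4$ there is a uniform strongly increasing sequence of length $\theta$ in ${}^\omega\omega$.*

By the bound just quoted, this range of lengths is the largest possible. The theorem also removes the determinacy hypothesis from the consistency of length $\omega_2$.

The forcing adds the functions $f_\alpha$, for $\alpha\le\omega_3$, together with the clubs $E_\beta$, using finite conditions. Section 2 reduces the theorem to length $\omega_3+1$ and shows why new clubs are needed. Section 3 constructs the forcing.

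For a set $X$ of ordinals, $\lim(X)$ is the set of $\eta>0$ with $\sup(X\cap\eta)=\eta$. The *closure* of $X$ is $X\cup\lim(X)$. We write $\operatorname{acc}(X)$ for $X\cap\lim(X)$, and $X(\zeta)$ for the $\zeta$th element of $X$. Finite sequences of the same length are compared coordinatewise.

The main tool is Mitchell's method [Mit09] for adding many clubs with finite conditions. From that paper we take the use of a square sequence to control intersections of models, the rule by which a model restricts the intervals omitted from the clubs, and the notions of fence and proxy. Lemmas 3.5–3.7 and 3.16 are adaptations of his arguments. Adding clubs by finite conditions goes back to Baumgartner [Bau84], and the presentation by omitted intervals to Abraham [AS83]. Models as side conditions are due to Todorcevic (see [Tod85]), and were used to add a club of $\omega_2$ independently by Friedman [Fri06] and Mitchell. The functions are approximated in the manner of Hechler [Hec74].

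The new difficulty is that the clubs interact: $\alpha\in E_\gamma$ and $\gamma\in E_\beta$ together constrain $f_\alpha$ and $f_\beta$. This is handled by clause (P3) of Definition 3.9 and by Lemmas 3.17 and 3.18. Unlike Mitchell, we use no large cardinal and impose no compatibility requirement between models. We obtain generic conditions by reflection and do not need them to be strongly generic.

## 2. Two preliminary observations

### 2.1. Reduction to length $\omega_3+1$

**Lemma 2.1.** *If ${}^\omega\omega$ contains a uniform strongly increasing sequence of length $\omega_3+1$, then it contains one of length $\theta+1$ for every $\theta<\omega_4$.*

*Proof.* Let $\langle f_\xi:\xi\le\omega_3\rangle$ be given. Multiplying $f_\xi(n)$ by $n+1$, we may assume that for each $\xi$ we have $f_{\xi+1}(n)>f_\xi(n)+n$ for almost all $n$. We use induction on $\theta$. The initial and successor steps are trivial.

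Let $\theta$ be a limit ordinal and let $\nu=\operatorname{cf}(\theta)\le\omega_3$. Choose a continuous increasing sequence $\langle\theta_\xi:\xi\le\nu\rangle$ from $0$ to $\theta$ in which each $\theta_{\xi+1}$ is a successor ordinal. For $\xi<\nu$, let $\langle g^\xi_\alpha:\alpha\le\theta_{\xi+1}\rangle$ be given by the induction hypothesis. Choose $\pi_\xi:\omega\to\omega$ tending to infinity so slowly that $g^\xi_{\theta_{\xi+1}}(\pi_\xi(n))\le n$ for almost all $n$. Put
$$h_{\theta_\xi}=f_\xi\quad(\xi\le\nu),\qquad h_\alpha=f_\xi+g^\xi_\alpha\circ\pi_\xi\quad(\theta_\xi<\alpha<\theta_{\xi+1}).$$
This sequence is $<^*$-increasing. A limit ordinal $\beta\le\theta$ is either $\theta_\xi$ for a limit $\xi$, or lies strictly between some $\theta_\xi$ and $\theta_{\xi+1}$. In the first case use the image of the club for $f_\xi$. In the second use a tail of the club for $g^\xi_\beta$. ∎

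### 2.2. The need for new clubs

The next proposition is not used later, but it explains the form of the forcing.

**Proposition 2.2.** *Under CH, no cardinal-preserving $\omega_2$-c.c. forcing adds a strongly increasing sequence of length $\omega_3$ in ${}^\omega\omega$.*

*Proof.* Suppose otherwise. By the chain condition there is a sequence of clubs $\langle E'_\beta:\operatorname{cf}(\beta)=\omega_2\rangle$ in $V$ with $E'_\beta\subseteq E_\beta$. In $V$, take a countably closed elementary submodel $X$ containing this sequence such that $\delta=X\cap\omega_3$ is an ordinal of cofinality $\omega_2$.

Recursively choose $\beta_\eta<\alpha_\eta<\delta$ for $\eta<\omega_1$ so that $\alpha_\eta\in E'_\delta$ and $\{\alpha_\xi:\xi<\eta\}\subseteq E'_{\beta_\eta}$. The ordinal $\beta_\eta$ exists by elementarity, since $\delta$ has the required property.

In the extension, there is one $n$ such that $n\ge n_{\beta_\xi}$ and $f_{\beta_\xi}(n)<f_{\alpha_\xi}(n)$ for uncountably many $\xi$. For $\xi<\eta$ among these, $f_{\beta_\xi}(n)<f_{\alpha_\xi}(n)<f_{\beta_\eta}(n)$. This gives uncountably many distinct natural numbers. ∎

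## 3. Adding a sequence of length $\omega_3+1$

We assume $V=L$ throughout this section.

### 3.1. Using squares

By [Jen72], fix a $\square_{\omega_2}$-sequence $\vec C=\langle C_\alpha:\alpha<\omega_3\rangle$. For limit $\alpha$, the set $C_\alpha$ is a club in $\alpha$ of order type at most $\omega_2$, and $C_\eta=C_\alpha\cap\eta$ for $\eta\in\operatorname{acc}(C_\alpha)$. We set $C_{\alpha+1}=\{\alpha\}$. Fix also a $\square_{\omega_1}$-sequence $\langle B_j:j<\omega_2\rangle$.

We use Todorcevic's function $\rho:[\omega_3]^2\to\omega_2$ associated with $\vec C$. It is defined by $\rho(\xi,\xi)=0$ and
$$\rho(\xi,\alpha)=\max\bigl(\{\operatorname{otp}(C_\alpha\cap\xi),\ \rho(\xi,\min(C_\alpha\setminus\xi))\}\cup\{\rho(\zeta,\xi):\zeta\in C_\alpha\cap[\Lambda,\xi)\}\bigr),$$
where $\Lambda$ is the largest element of $\operatorname{acc}(C_\alpha)\cup\{0\}$ that is at most $\xi$. It is subadditive [Tod07, §7.3]: for $\xi<\beta<\alpha$,
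$$\rho(\xi,\alpha)\le\max\{\rho(\xi,\beta),\rho(\beta,\alpha)\},\qquad \rho(\xi,\beta)\le\max\{\rho(\xi,\alpha),\rho(\beta,\alpha)\}.$$
For $j<\omega_2$ put
$$A(\alpha,j)=\{\xi\le\alpha:\rho(\xi,\alpha)\le j\},\qquad t_\alpha(j)=\operatorname{otp}A(\alpha,j).$$

**Proposition 3.1.**

- **(A1)** *$A(\alpha,j)$ contains $\alpha$, increases with $j$, and has size at most $\omega_1$.*
- **(A2)** *If $\beta\in A(\alpha,j)$, then $A(\beta,j)=A(\alpha,j)\cap(\beta+1)$.*
- **(A3)** *If $\eta\in\operatorname{acc}(C_\alpha)$, then $A(\eta,j)\cap\eta=A(\alpha,j)\cap\eta$ and $\eta\in A(\alpha,\operatorname{otp}C_\eta)$.*
- **(A4)** *If $\xi\in A(\alpha,j)\cap\alpha$, then $\operatorname{otp}(C_\alpha\cap\xi)\le j$ and $\xi\in A(\min(C_\alpha\setminus\xi),j)$.*

*Proof.* (A2) restates subadditivity, and (A3) and (A4) follow from the definition of $\rho$. Iterating (A4) shows that each member of $A(\alpha,j)$ is determined by a finite sequence of ordinals $\le j$. This gives the size bound in (A1). ∎

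The next lemma is the standard bound on canonical functions in $L$. It takes the place of the inaccessibility used in [Mit09].

**Lemma 3.2.** *There is $g:\omega_2\to\omega_2$ such that for each $\beta<\omega_3$ we have $t_\beta(j)<g(j)$ for club many $j$.*

*Proof.* For $j\ge\omega_1$ let $g(j)=\gamma+2$, where $\gamma<\omega_2$ is least such that $L_\gamma$ contains a map from $\omega_1$ onto $j$. Given $\beta$, club many $j$ have the form $K\cap\omega_2$ with $\beta\in K\prec(L_{\omega_3},\in,\vec C)$. Fix such $j$ and $K$.

We show by induction on $\alpha\in K\cap\omega_3$ that $A(\alpha,j)$ is contained in the closure of $K\cap\omega_3$. Let $\xi\in A(\alpha,j)\cap\alpha$ and $\zeta=\operatorname{otp}(C_\alpha\cap\xi)\le j$. If $\zeta<j$, then $C_\alpha(\zeta)\in K$, and we apply (A4) and the induction hypothesis. If $\zeta=j$, then $\xi=C_\alpha(j)$ is a limit point of $K$.

By condensation, $K$ collapses to some $L_{\gamma'}$ in which $j$ is the second uncountable cardinal. Hence $\gamma'<\gamma$ and $t_\beta(j)\le\gamma'+1<g(j)$. ∎

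For each $\beta<\omega_3$ of uncountable cofinality we fix a continuous increasing cofinal map $\ell_\beta:\operatorname{cf}(\beta)\to\beta$ and a club $c_\beta\subseteq\operatorname{cf}(\beta)$ of limit ordinals, as follows.

- If $\operatorname{cf}(\beta)=\omega_1$, then $\ell_\beta$ is arbitrary and $c_\beta$ is the set of all countable limit ordinals.
- If $\operatorname{cf}(\beta)=\omega_2$, then $\ell_\beta(j)=C_\beta(j)$, and $c_\beta$ is chosen so that $t_\beta<g$ on $c_\beta$.

The ordinals $\ell_\beta(j)$ with $j\in c_\beta$ are the *stations* of $\beta$. Each is a limit ordinal of cofinality less than $\operatorname{cf}(\beta)$. The club $E_\beta$ will consist of stations.

### 3.2. Models

Let $\mathfrak A$ be $(H(\omega_3),\in)$ expanded by a well-ordering and by all the objects fixed in §3.1. For $X\prec\mathfrak A$ of size at most $\omega_2$, write
$$\delta_X=X\cap\omega_1,\qquad v_X=\sup(X\cap\omega_2),\qquad \sigma_X=\sup(X\cap\omega_3).$$
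The expression $\min(X\setminus\xi)$ denotes the least ordinal of $X$ that is at least $\xi$. We often use the following consequence of elementarity.

> $(*)$ If $D\in X$ is a set of ordinals, $\xi\in D\setminus X$ and $\xi'=\min(X\setminus\xi)$, then $\xi'\in\lim(D)$.

Indeed, $\sup(D\cap\xi')$ belongs to $X$ and is at least $\xi$.

**Definition 3.3.** A *model* is a set $X\prec\mathfrak A$ of size at most $\omega_2$ such that $\operatorname{otp}C_{\sigma_X}=v_X$, such that $C_{\sigma_X}(\zeta)\in X$ for all $\zeta\in X\cap\omega_2$, and such that one of the following holds:

- $X$ is countable, $\operatorname{otp}B_{v_X}=\delta_X$, and $B_{v_X}\subseteq X$;
- $|X|=\omega_1$, and $X\cap\omega_2$ is an ordinal of cofinality $\omega_1$;
- $\omega_2\subseteq X$.

**Lemma 3.4.** *Let $\chi$ be a large regular cardinal, $x\in H(\chi)$, and $\kappa\in\{\omega,\omega_1,\omega_2\}$. There is $X^*\prec H(\chi)$ of size $\kappa$, with $\kappa\cup\{x\}\subseteq X^*$, such that $X^*\cap H(\omega_3)$ is a model.*

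*Proof.* All the structures chosen below are to contain $x$ and $\mathfrak A$. Take $X_2\prec H(\chi)$ of size $\omega_2$ such that $\tau=X_2\cap\omega_3$ is an ordinal of cofinality $\omega_2$. Expand it by the function $\zeta\mapsto C_\tau(\zeta)$. Take an elementary substructure $X_1$ of size $\omega_1$ such that $k=X_1\cap\omega_2$ is an ordinal of cofinality $\omega_1$. Expand it further by $\zeta\mapsto B_k(\zeta)$, and take a countable elementary substructure $X_0$.

For $i<2$ we have $\sup(X_i\cap\omega_3)=C_\tau(\sup(X_i\cap\omega_2))$. Also $\sup(X_0\cap\omega_2)=B_k(X_0\cap\omega_1)$. By coherence of the square sequences, each $X_i\cap H(\omega_3)$ is a model. ∎

**Lemma 3.5.** *Let $X$ be a model.*

1. *Let $\eta\in\lim(X\cap\omega_3)$. Then $C_\eta\cap X=\{C_\eta(\zeta):\zeta\in X\cap\operatorname{otp}C_\eta\}$, and this set is cofinal in $\eta$. If $\eta\notin X$, then $\operatorname{acc}(C_\eta)$ is cofinal in $\eta$. If $\operatorname{otp}C_\eta<v_X$, then $\eta'=\min(X\setminus\eta)$ exists and $C_\eta=C_{\eta'}\cap\eta$.*
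2. *If $X$ is countable and $w\in\lim(X\cap\omega_2)$, then $B_w\subseteq X$ and $\operatorname{otp}B_w\le\delta_X$, with equality exactly when $w\notin X$.*

*Proof.* (1) If $\eta\in X$, use elementarity. If $\eta\notin X$ and $\eta<\sigma_X$, then $\eta'$ has uncountable cofinality. So $X\cap\operatorname{acc}(C_{\eta'})$ is cofinal in $\eta$, and $C_\eta$ is an initial segment of $C_{\eta'}\in X$. If $\eta=\sigma_X$, then $\operatorname{otp}C_\eta=v_X$ and $X\cap\operatorname{acc}(C_\eta)$ is cofinal in $\eta$, so cofinally many initial segments of $C_\eta$ belong to $X$.

(2) This is clear if $w\in X$ or $w=v_X$. Otherwise $w'=\min(X\setminus w)$ has cofinality $\omega_1$, and $B_w$ consists of the first $\delta_X$ elements of $B_{w'}$. ∎

**Lemma 3.6.** *Let $X$ be a model.*

1. *If $\alpha,j\in X$ and $\beta\in A(\alpha,j)$, then $\beta\in A(\min(X\setminus\beta),j)$. If also $t_\beta(j)\in X$, then $\beta\in X$.*
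2. *For every $\alpha<\omega_3$ and $j<v_X$ there is a finite set $Q\subseteq X\cap\omega_3$ such that*
$$A(\alpha,i)\cap X\subseteq\bigcup_{\alpha'\in Q}A(\alpha',i)\quad\text{for all }i\le j.$$

We call the members of $Q$ the *proxies in $X$ for $\alpha$ up to $j$*.

*Proof.* (1) The second assertion follows from (A2). For the first, assume $\beta\notin X$ and put $\alpha_0=\min(X\setminus\beta)$. Let $\alpha_1\in X$ be least with $\beta\in A(\alpha_1,j)$, and suppose $\alpha_1>\alpha_0$. By (A4) and minimality, $\min(C_{\alpha_1}\setminus\beta)\notin X$. It therefore differs from $\min(C_{\alpha_1}\setminus\alpha_0)$, so it is below $\alpha_0$. By $(*)$, $\alpha_0\in\operatorname{acc}(C_{\alpha_1})$. Now (A3) gives $\beta\in A(\alpha_0,j)$, a contradiction.

(2) We use induction on $\alpha$. If $\alpha\in X$, take $Q=\{\alpha\}$. Otherwise let
$$D=\{\min(C_\alpha\setminus\xi):\xi\in A(\alpha,j)\cap X\}.$$
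If $D$ is finite, use (A4) and the proxies for the members of $D$.

If $D$ is infinite, let $\eta$ be its largest limit point. Then $D\setminus\eta$ is finite, $\eta\in\lim(X\cap\omega_3)$, $C_\eta=C_\alpha\cap\eta$, and $\operatorname{otp}C_\eta\le j$. By Lemma 3.5 and (A3), $\eta'=\min(X\setminus\eta)$ satisfies $A(\alpha,i)\cap\eta=A(\eta',i)\cap\eta$ for all $i$. Take $\eta'$ together with the proxies for the members of $D\setminus\eta$. ∎

**Lemma 3.7.** *Let $M,N$ be countable models. Put $v=\sup(M\cap N\cap\omega_2)$ and $\eta=\sup(M\cap N\cap\omega_3)$.*

1. *If $\delta_M\le\delta_N$, then $M\cap v\subseteq N$.*
2. *Every common limit point of $M\cap\omega_3$ and $N\cap\omega_3$ is a limit point of $M\cap N$.*
3. *The following sets are finite:*
$$J(M,N)=\{\min(N\setminus j):j=v\text{ or }j\in M\cap[v,\omega_2)\}\cap\omega_2,$$
$$Q(M,N)=\{\min(M\setminus\xi):\xi\in N\cap[\eta,\sigma_M)\}.$$
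4. *$M\cap N\cap\omega_3\subseteq A(\eta,v)$.*
5. *If $\delta_M<\delta_N$, then $v$ and $M\cap v$ belong to $N$, and the closure of $M\cap N\cap\omega_3$ is contained in a countable member of $N$.*
6. *If $\alpha,j\in M$ and $\beta\in N\cap A(\alpha,j)$, then $\beta\in A(\alpha',j)$ for some $\alpha'\in Q(M,N)\cup(M\cap N)$.*

*Proof.* For $0<j<\omega_2$ let $e_j$ be the least map from $\omega_1$ onto $j$. For $0<\xi<\omega_3$ let $e'_\xi$ be the least map from $\omega_2$ onto $\xi$. Let $e_0$ and $e'_0$ be empty.

(1) For $j\in M\cap N\cap\omega_2$ we have $M\cap j=e_j[\delta_M]\subseteq N$.

(2) For a common limit point $w<\omega_2$, Lemma 3.5(2) gives $B_w\subseteq M\cap N$. For an arbitrary common limit point $\xi$, Lemma 3.5(1) shows that $\operatorname{otp}C_\xi$ is a common limit point below $\omega_2$. So $\{C_\xi(\zeta):\zeta\in M\cap N\cap\operatorname{otp}C_\xi\}$ is a subset of $M\cap N$ cofinal in $\xi$.

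(3) Otherwise there would be a common limit point in $(v,\omega_2)$, or above $\eta$, contrary to (2).

(4) Since $\eta\notin M\cap N$, the set $\operatorname{acc}(C_\eta)$ is cofinal in $\eta$. Replacing $\zeta$ by $\zeta+\omega$ in the proof of (2), we see that $M\cap N\cap\operatorname{acc}(C_\eta)$ is cofinal in $\eta$. Given $\xi\in M\cap N\cap\omega_3$, take $\xi'>\xi$ in this set. Then $\rho(\xi,\eta)=\rho(\xi,\xi')\in M\cap N\cap\omega_2$.

(5) We have $\operatorname{otp}B_v\le\delta_M<\delta_N$, so $v\in N$ by Lemma 3.5(2). Hence $M\cap v=\bigcup_{j\in B_v}e_j[\delta_M]$ belongs to $N$. Also $\operatorname{otp}C_\eta\le v<v_N$, so $C_\eta$ is an initial segment of $C_{\eta'}$, where $\eta'=\min(N\setminus\eta)$. Thus $M\cap N\cap\omega_3$ is contained in
$$\bigcup\bigl\{e'_{C_{\eta'}(\zeta)}[M\cap v]:\zeta\in M\cap v\cap\operatorname{otp}C_{\eta'}\bigr\}.$$
This set and its closure are countable members of $N$.

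(6) By Lemma 3.6(1) we may assume $\alpha=\min(M\setminus\beta)$. If $\beta\ge\eta$, then $\alpha\in Q(M,N)$. Otherwise let $\nu=\min((M\cap N)\setminus\beta)$. We are done if $\alpha=\nu$, so assume $\beta<\alpha<\nu$. The ordinal $\min(C_\nu\setminus\beta)$ belongs to $N\cap[\beta,\nu)$, so it is not in $M$. It is therefore below $\alpha$. By $(*)$ in $M$, $\alpha\in\operatorname{acc}(C_\nu)$, and (A3) gives $\beta\in A(\nu,j)$. ∎

### 3.3. Definition of the forcing

A condition will specify finite parts of finitely many functions, finitely many intervals to be omitted from the clubs, and finitely many restrictions on omitting further intervals.

**Definition 3.8.** A *hole* is a triple $(\beta,a,b)$ where $\beta<\omega_3$ has uncountable cofinality and $a<b<\operatorname{cf}(\beta)$. It *covers* $(\beta,j)$ if $a<j\le b$.

A pair $(\alpha,j)\in\omega_3\times\omega_2$ *meets* this hole if $a<j\le b$ and either

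- $\operatorname{cf}(\beta)=\omega_1$ and $\alpha=\beta$, or
- $\operatorname{cf}(\beta)=\omega_2$, $j\in c_\beta$ and $\beta\in A(\alpha,j)$.

A set $X$ *meets* the hole if some pair of ordinals from $X$ does.

There are two kinds of *requirement*.

- A *pin* is a pair $(\alpha,j)\in\omega_3\times[\omega_1,\omega_2)$. It *forbids* every hole that it meets.
- A countable model $M$ *forbids* every hole that it meets and that is not an element of $M$.

If $\operatorname{cf}(\gamma)=\omega_1$, then no pin forbids $(\gamma,a,b)$, and $M$ forbids it exactly when $\gamma\in M$ and $a<\delta_M\le b$. For such $\gamma\in M$, the ordinal $\ell_\gamma(\delta_M)=\sup(M\cap\gamma)$ is a station of $\gamma$ that does not belong to $M$, and $\gamma$ is the least ordinal of $M$ above it.

**Definition 3.9.** A condition in $P$ is a tuple $p=(m,u,H,R)$ with the following components.

- $m\in{}^{<\omega}\omega$.
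- $u$ is a function on a finite set $F\subseteq\omega_3$. Each $u(\alpha)$ is a sequence of natural numbers of the same length as $m$, with $u(\alpha)\le m$.
- $H$ is a finite set of holes, and $R$ is a finite set of requirements.

These must satisfy:

- **(P1)** No member of $R$ forbids a member of $H$.
- **(P2)** If $\alpha,\beta\in F$ and $\alpha=\ell_\beta(j)$ is a station of $\beta$, then either $u(\alpha)\le u(\beta)$ or some member of $H$ covers $(\beta,j)$.
- **(P3)** If $M\in R$ is a model, $\gamma\in M$ has cofinality $\omega_1$, and $\ell_\gamma(\delta_M)\in F$, then $\gamma\in F$.

We put $q\le p$ if $m_q\supseteq m_p$, $F_q\supseteq F_p$, $H_q\supseteq H_p$, $R_q\supseteq R_p$, $u_q(\alpha)\supseteq u_p(\alpha)$ for $\alpha\in F_p$, and
$$u_q(\alpha)(i)<u_q(\beta)(i)\quad\text{for all }\alpha<\beta\text{ in }F_p\text{ and }i\in\operatorname{dom}m_q\setminus\operatorname{dom}m_p.$$

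A hole is *allowed by* $p$ if no member of $R_p$ forbids it. Note that $P\subseteq H(\omega_3)$, so $|P|=\omega_3$.

**Lemma 3.10.** *Let $p\in P$.*

1. *There is $q\le p$ with $m_q$ longer than $m_p$.*
2. *If $\alpha\in\omega_3\setminus F_p$, there is $q\le p$ with $\alpha\in F_q$. Unless $\operatorname{cf}(\alpha)=\omega_2$, we can take $u_q(\alpha)$ identically zero.*
3. *If $\beta$ has uncountable cofinality and $j_0<\operatorname{cf}(\beta)$, there are $j\in c_\beta\setminus j_0$ and $q\le p$ which allows no hole covering $(\beta,j)$.*

*Proof.* (1) Append $|F_p|$ to $m_p$, and append $|F_p\cap\alpha|$ to each $u_p(\alpha)$.

(2) If $\operatorname{cf}(\alpha)=\omega_2$, then $\alpha$ is not a station of any ordinal, and we put $u(\alpha)=m_p$. In the other cases we put $u(\alpha)=0$, after the following preparations.

If $\operatorname{cf}(\alpha)=\omega_1$, consider each station $\ell_\alpha(j)\in F_p$. By (P3), $j\ne\delta_M$ for every $M\in R_p$ containing $\alpha$. So the hole $(\alpha,a,j)$ is allowed for all large $a<j$, and we add one such hole.

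If $\operatorname{cf}(\alpha)=\omega$, first use the previous case to add the ordinals $\gamma$ that (P3) will demand. There is at most one for each model in $R_p$. If $\alpha$ is zero or a successor, no preparation is needed.

(3) If $\operatorname{cf}(\beta)=\omega_1$, add a countable model $M$ containing $p,\beta,j_0$, and take $j=\delta_M$. Otherwise add a pin $(\beta,j)$ with $j\in c_\beta\setminus j_0$ above the endpoints of all holes in $H_p$. ∎

### 3.4. Fences and amalgamation

**Definition 3.11.** A condition $p$ *guards* a model $X$ if every hole in $H_p$ that is met by $X$ belongs to $X$.

For $p\in P\cap X$, define $p^X$ as follows. If $X$ is countable, add $X$ to $R_p$. If $|X|=\omega_1$, add the pin $(\sigma_X,v_X)$. If $|X|=\omega_2$, let $p^X=p$.

**Lemma 3.12.** *$p^X$ is a condition extending $p$, and every $r\le p^X$ guards $X$.*

*Proof.* All members of $H_p$ and $F_p$ belong to $X$, so the new requirement violates neither (P1) nor (P3). For countable $X$, the second assertion is (P1).

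Let $X$ be uncountable, and suppose it meets $(\beta,a,b)\in H_r$. Then $a\in X$, and $\beta\in X$ by (A1). If $b\notin X$, then $|X|=\omega_1$, $\operatorname{cf}(\beta)=\omega_2$ and $a<v_X\le b$. Since $c_\beta\in X$, we have $v_X\in c_\beta$. Taking $\xi\in X\cap\operatorname{acc}(C_{\sigma_X})$ above $\beta$, we get $\rho(\beta,\sigma_X)=\rho(\beta,\xi)<v_X$. So the pin $(\sigma_X,v_X)$ forbids the hole, a contradiction. ∎

A fence is a member of $X$ that records what a condition in $X$ should avoid in order to be compatible with $p$.

**Definition 3.13.** An *$X$-fence* for $p$ is a set of ordinals $S$, with $S\in X$ and $S\subseteq X$, that has the following properties.

- **(F1)** $S$ meets every hole in $X$ that is not allowed by $p$.
- **(F2)** If $M\in R_p$ is a model, $\gamma\in M$ has cofinality $\omega_1$, and $\ell_\gamma(\delta_M)\in X$, then $\ell_\gamma(\delta_M)\in S$.
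- **(F3)** Suppose that $\operatorname{cf}(\beta)=\omega_2$, that $\alpha=\ell_\beta(j)$ is a station of $\beta$, and that one of $\alpha,\beta$ is in $F_p\setminus X$ while the other is in $X\setminus S$. Then one of the following holds:
  - (a) some hole covering $(\beta,j)$ is allowed by $p$ and is not met by $X$;
  - (b) $\beta\in X$, the ordinal $k=\min(X\setminus j)$ is in $c_\beta$, and $\gamma=\ell_\beta(k)$ belongs to $F_p$ and satisfies $u_p(\alpha)\le u_p(\gamma)$.

Each of these properties persists when $S$ is enlarged.

**Lemma 3.14.** *Suppose that $p$ guards $X$ and that $S$ is an $X$-fence for $p$. Let $q\in P\cap X$ satisfy*

1. *$m_q=m_p$, $u_q\supseteq u_p{\restriction}X$, and $F_q\cap S=F_p\cap S$;*
2. *$H_q\supseteq H_p\cap X$, and $S$ meets no hole in $H_q\setminus(H_p\cap X)$.*

*Then $p$ and $q$ are compatible.*

*Proof.* Consider $r=(m_p,\ u_p\cup u_q,\ H_p\cup H_q,\ R_p\cup R_q)$. We show that $r$ satisfies (P1) and (P3), and that finitely many further holes make it satisfy (P2).

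Since $q\in X$, every hole not met by $X$ is allowed by $q$. As $p$ guards $X$ and $H_p\cap X\subseteq H_q$, all holes of $p$ are allowed by $q$. All holes of $q$ are allowed by $p$, by (2) and (F1). This proves (P1).

Suppose that $M\in R_r$, that $\gamma\in M$ has cofinality $\omega_1$, and that $\alpha=\ell_\gamma(\delta_M)\in F_r$. We claim that
$$\{\alpha,\gamma\}\subseteq F_p\quad\text{or}\quad\{\alpha,\gamma\}\subseteq F_q.\tag{3.1}$$
If $M\in R_q$, then $\alpha\in X$, so $\alpha\in F_q$. If $M\in R_p$, then $\alpha\notin X\setminus S$ by (F2), so $\alpha\in F_p$. In either case (P3) for the condition concerned gives (3.1). In particular, $r$ satisfies (P3).

For (P2), consider $\beta\in F_r$ and a station $\alpha=\ell_\beta(j)\in F_r$ such that $\{\alpha,\beta\}$ is contained in neither $F_p$ nor $F_q$. Then one of the two ordinals is in $F_p\setminus X$, and the other is in $F_q\setminus F_p\subseteq X\setminus S$.

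If $\operatorname{cf}(\beta)=\omega_1$, then (3.1) shows that $j\ne\delta_M$ for every $M\in R_r$ containing $\beta$. So we can add a hole $(\beta,a,j)$ allowed by both conditions.

If $\operatorname{cf}(\beta)=\omega_2$, apply (F3). In case (a), add the hole provided, which is allowed by both conditions. In case (b), both $\gamma$ and $\beta$ are in $F_q$, so (P2) for $q$ gives two possibilities. If $u_q(\gamma)\le u_q(\beta)$, then $u_r(\alpha)\le u_r(\beta)$. Otherwise some $(\beta,a,b)\in H_q$ covers $(\beta,k)$. Then $a\in X\cap k$, so $a<j$, and the same hole covers $(\beta,j)$.

The resulting tuple is a condition. It extends both $p$ and $q$, since $m$ has not been lengthened. ∎

### 3.5. Existence of fences

**Lemma 3.15.** *If $X$ is an uncountable model, then every condition $p$ has an $X$-fence.*

*Proof.* First, every countable $T\subseteq X\cap\omega_3$ is contained in a set of ordinals $S\in X$ with $S\subseteq X$. Indeed, $\sigma_X$ and $v_X$ have uncountable cofinality. So we can take $\xi\in X$ above $T$, then $j\in X\cap\omega_2$ above $\rho(\zeta,\xi)$ for all $\zeta\in T$, and put $S=A(\xi,j)$. It therefore suffices to show that each clause of Definition 3.13 is secured by countably many ordinals of $X$.

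There are only countably many pairs $(\alpha,j)$ that are pins of $p$ or belong to models of $p$. If one of them meets a hole in $X$, then $j\in X$. For (F1), include $j$, the proxies in $X$ for $\alpha$ up to $j$, and $\alpha$ itself if $\alpha\in X$. Clause (F2) concerns only countably many ordinals.

For (F3), let $Y$ be the closure of the set of second coordinates of these pairs. It is countable. For $\beta\in F_p\setminus X$ of cofinality $\omega_2$, include $\ell_\beta[Y]\cap X$. If $j\in c_\beta\setminus Y$, choose $a<j$ with $(a,j]\cap Y=\varnothing$. Then $(\beta,a,j)$ is allowed by $p$. It is not met by $X$, because $\beta\notin X$ and $A(\alpha',j')\subseteq X$ whenever $\alpha',j'\in X$.

Finally, let $\alpha\in F_p\setminus X$. Suppose that distinct $\beta,\beta'\in X$ of cofinality $\omega_2$ both have $\alpha$ as a station. Neither is an accumulation point of the other's $C$-set, so
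$$\varepsilon(\beta,\beta')=\max(\operatorname{acc}(C_\beta)\cap\operatorname{acc}(C_{\beta'}))\tag{3.2}$$
exists. This ordinal $\varepsilon$ belongs to $X$, and $|C_\varepsilon|\le\omega_1$. So $\alpha\in C_\varepsilon\cup\{\varepsilon\}\subseteq X$, a contradiction. Hence there is at most one such $\beta$, and we include it. ∎

For the rest of this subsection, fix a countable model $N$ and a condition $p$ with $N\in R_p$. Call a set *small* if it is contained in a countable member of $N$. Finite subsets of $N$ are small, and so are finite unions of small sets. Call a model $M\in R_p$ *low* if $\delta_M<\delta_N$, and *high* otherwise.

**Lemma 3.16.** *Some small set $S$ satisfies* (F1) *and* (F2) *for $X=N$.*

*Proof.* We treat each requirement of $p$ separately. For $j<v_N$ write $j^+=\min(N\setminus j)$.

Suppose that a pin $(\alpha,j)$ meets $(\beta,a,b)\in N$. Then $j^+\le b$, and $j^+\in c_\beta$ by $(*)$. So the hole is met by $(\alpha',j^+)$ for one of the finitely many proxies $\alpha'$ for $\alpha$ up to $j^+$.

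Now let $M\in R_p$ be a model, and let $v,\eta,J=J(M,N),Q=Q(M,N)$ be as in Lemma 3.7. Put into $S$ the set $J$ and the proxies in $N$ for each member of $Q\cup\{\eta\}$ up to each member of $J$. If $M$ is low, also put in $\delta_M$, the closure of $M\cap N\cap\omega_3$, and the proxies for the members of $Q$ up to $v$. By Lemma 3.7, these ordinals form a small set.

To check (F1), suppose $(\beta,a,b)\in N\setminus M$ is met by $(\alpha,j)\in M$. If $\operatorname{cf}(\beta)=\omega_1$, then $\beta\in M\cap N$ and $a<\delta_M\le b<\delta_N$. So $M$ is low and the pair $(\beta,\delta_M)$ from $S$ meets the hole.

Assume now that $\operatorname{cf}(\beta)=\omega_2$. By Lemma 3.7(6), $\beta\in A(\alpha',j)$ for some $\alpha'\in Q\cup(M\cap N)$.

*Case 1: $j\ge v$.* Then $j^+\in J\cap c_\beta\cap(a,b]$. By Lemma 3.7(4) and (A2), we may replace $\alpha'$ by $\eta$ if $\alpha'\in M\cap N$. A proxy for $\alpha'$ up to $j^+$, paired with $j^+$, meets the hole.

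*Case 2: $j<v$ and $M$ is low.* Then $j\in M\cap N$, so $j\in S$. Either $\alpha'\in M\cap N$, and then $\alpha'\in S$, or $\alpha'\in Q$ and we use a proxy for $\alpha'$ up to $v$.

*Case 3: $j<v$ and $M$ is high.* Then $N\cap v\subseteq M$, so $j^+\in M\cap N\cap c_\beta$. Therefore $t_\beta(j^+)<g(j^+)<v$. As $t_\beta(j^+)\in N$, it follows that $t_\beta(j^+)\in M$. Lemma 3.6(1) now gives $\beta\in M$. Also $a\in M$, so $b\notin M$, and hence $b\ge v$. Since $c_\beta\in M\cap N$, we have $v\in c_\beta$. So $v^+\in J\cap c_\beta\cap(a,b]$. By Lemma 3.7(4), $\beta\in A(\eta,v^+)$, and we use a proxy for $\eta$ up to $v^+$.

To check (F2), let $\alpha=\ell_\gamma(\delta_M)\in N$, where $\gamma\in M$. Since $\alpha$ has cofinality $\omega$, it is a limit point of $N$ as well as of $M$. If $M$ is low, then $\alpha\in S$ by Lemma 3.7(2).

Suppose $M$ is high. The ordinal $w=\operatorname{otp}C_\alpha$ belongs to $N$, and is a limit point of both models by Lemma 3.5(1). So $\operatorname{otp}B_w<\delta_N\le\delta_M$, and Lemma 3.5(2) gives $w\in M$. But then $\alpha=C_\gamma(w)\in M$, which is false. So this case does not occur. ∎

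It remains to secure (F3). The two possible positions of $\alpha$ and $\beta$ need different arguments.

**Lemma 3.17.** *Let $\beta\notin N$ have cofinality $\omega_2$. For all but a small set of stations $\alpha=\ell_\beta(j)\in N$, some hole covering $(\beta,j)$ is allowed by $p$ and is not met by $N$.*

*Proof.* Take a countable $Y\in N$, with $Y\subseteq\omega_2$, that contains

- $\min(N\setminus j_0)$ for every pin $(\alpha_0,j_0)\in R_p$ with $j_0<v_N$;
- the set $J(M,N)$ for every model $M\in R_p$;
- the closure of $M\cap N\cap\omega_2$ for every low $M\in R_p$.

We claim that $T=\{\alpha\in N\cap\operatorname{acc}(C_\beta):\operatorname{otp}C_\alpha\in Y\}$ is small. If $T\ne\varnothing$, let $\xi=\sup T$. Then $C_\xi=C_\beta\cap\xi$ and $\operatorname{otp}C_\xi\le\sup Y<v_N$. By Lemma 3.5, $\xi'=\min(N\setminus\xi)$ exists and $C_\xi=C_{\xi'}\cap\xi$. Hence
$$T\subseteq\{\xi'\}\cup\{C_{\xi'}(j):j\in Y\cap\operatorname{otp}C_{\xi'}\},$$
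which proves the claim.

Let $\alpha=\ell_\beta(j)\in N\setminus T$ be a station. Then $j=\operatorname{otp}C_\alpha\in N\setminus Y$. We show that no requirement of $p$ forbids $(\beta,a,j)$, provided $a\in N\cap j$ is large enough.

A pin $(\alpha_0,j_0)$ matters only if $j_0\le j$. In that case $\min(N\setminus j_0)<j$, and we take $a$ at least this large.

Let $M\in R_p$ be a model and $v=\sup(M\cap N\cap\omega_2)$. If $j\ge v$, take $a$ above the finite set $J(M,N)\cap j$. Since $j\notin J(M,N)$, this gives $(a,j]\cap M=\varnothing$. If $j<v$ and $M$ is low, then $\sup(M\cap j)$ belongs to $N\cap j$, and we take $a$ above it.

Finally, suppose that $j<v$ and $M$ is high, so that $a,j\in M$. By (A2)–(A4), $A(\beta,j)=A(\alpha,j)\cup\{\beta\}$. Hence $t_\beta(j)=t_\alpha(j)+1\in N$. Since $t_\beta(j)<g(j)<v$, we get $t_\beta(j)\in M$. If $M$ meets the hole, then $\beta\in A(\alpha_0,j)$ for some $\alpha_0\in M$, and Lemma 3.6(1) gives $\beta\in M$. The hole then belongs to $M$, so $M$ does not forbid it.

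Thus the hole is allowed by $p$. Since $N\in R_p$ and the hole is not in $N$, it is not met by $N$. ∎

**Lemma 3.18.** *Let $\alpha\in F_p\setminus N$, and let $T$ be the set of $\beta\in N$ of cofinality $\omega_2$ that have $\alpha$ as a station. For all but a small set of $\beta\in T$, one of the alternatives of* (F3) *holds.*

*Proof.* We may assume that $T$ is infinite. Put $j=\operatorname{otp}C_\alpha$, so that $\alpha=\ell_\beta(j)$ for all $\beta\in T$. Let $\gamma=\min(N\setminus\alpha)$ and $k=\operatorname{otp}C_\gamma$.

For distinct $\beta,\beta'\in T$, the ordinal $\varepsilon(\beta,\beta')$ of (3.2) lies in $N\cap[\alpha,\beta)$. So $\gamma<\beta$, and $\gamma\in\operatorname{acc}(C_\beta)$ by $(*)$. Thus, for every $\beta\in T$,
$$\gamma=\ell_\beta(k),\qquad k=\min(N\setminus j)>j,\qquad k\in c_\beta,$$
the last by $(*)$ again. Since $N\cap k$ is bounded in $k$, both $k$ and $\gamma$ have cofinality $\omega_1$. By (A4),
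$$A(\beta,j_0)\cap[\gamma,\beta)=\varnothing\quad\text{for }\beta\in T\text{ and }j_0<k.\tag{3.3}$$
By (3.3) and (A2), a set $A(\alpha_0,j_0)$ with $j_0<k$ contains at most one member of $T$.

We discard the following members of $T$.

1. For each pin $(\alpha_0,j_0)\in R_p$ with $j_0<k$, discard the member of $T\cap A(\alpha_0,j_0)$, if there is one.

2. For each model $M\in R_p$, discard those $\beta\in T\setminus M$ that belong to $A(\alpha_0,j_0)$ for some $\alpha_0\in M$ and $j_0\in M\cap k$.

   There is at most one such $\beta$. If there were $\xi\in M\cap[\gamma,\beta)$, then (3.3) would give $\beta=\min(A(\alpha_0,j_0)\setminus\xi)\in M$. So $\min(M\setminus\beta)=\min(M\setminus\gamma)$, and $\beta\in A(\min(M\setminus\gamma),j_0)$ by Lemma 3.6(1). Two such ordinals would lie in a single set $A(\min(M\setminus\gamma),j_1)$ with $j_1<k$, which is impossible.

3. For each model $M\in R_p$, discard $T\cap M$ if $M$ is low or if $|T\cap M|=1$.

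The discarded set is small, by Lemma 3.7(5). Let $\beta$ be a remaining member of $T$, and let $\mathcal M$ be the set of models of $p$ that contain $\beta$. Then $N\in\mathcal M$. By steps 1 and 2, a hole $(\beta,a,b)$ with $b<k$ can be forbidden only by members of $\mathcal M$.

Each $M\in\mathcal M$ is high and contains another $\beta'\in T$. So $M\cap N$ contains $\operatorname{otp}C_{\varepsilon(\beta,\beta')}$, which lies in $[k,\omega_2)$. By Lemma 3.7(1), $k\in M$, and hence $\gamma\in M$. The set $M\cap k$ depends only on $\delta_M$ and increases with it. Its supremum is $w_M=B_k(\delta_M)$. Note that $w_N\le j$.

*Case 1: $j=w_M$ for some $M\in\mathcal M$.* Then $\alpha=\sup(M\cap\gamma)=\ell_\gamma(\delta_M)$. By (P3), $\gamma\in F_p$. By (P1), no hole of $p$ covers $(\gamma,\delta_M)$. So (P2) gives $u_p(\alpha)\le u_p(\gamma)$, and alternative (b) holds.

*Case 2: otherwise.* Let $a$ be the largest $w_M$ below $j$, for $M\in\mathcal M$. If no $w_M$ exceeds $j$, put $b=j$. If some does, take $M_1\in\mathcal M$ with $w_{M_1}>j$ as small as possible, and choose $b\in M_1\cap[j,k)$.

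The hole $(\beta,a,b)$ covers $(\beta,j)$. It belongs to every $M\in\mathcal M$ with $w_M>j$, because $b\in M_1\cap k\subseteq M$ and $a=B_k(\delta)$ for some $\delta<\delta_M$. The interval $(a,b]$ is disjoint from every other member of $\mathcal M$, including $N$. So alternative (a) holds. ∎

**Corollary 3.19.** *If $N\in R_p$ is a countable model, then $p$ has an $N$-fence.*

*Proof.* Take a countable set of ordinals in $N$ that contains the set from Lemma 3.16 and the exceptional sets from Lemmas 3.17 and 3.18, for the finitely many members of $F_p\setminus N$. ∎

### 3.6. Completion of the proof of Theorem 1.2

**Lemma 3.20.** *$P$ preserves all cardinals.*

*Proof.* Since $|P|=\omega_3$, it suffices to show for $\kappa\in\{\omega,\omega_1,\omega_2\}$ that no condition $p_0$ forces a name $\dot f$ to map $\kappa$ onto $(\kappa^+)^V$. Take $X^*$ of size $\kappa$ as in Lemma 3.4, containing $P,p_0,\dot f$, and let $X=X^*\cap H(\omega_3)$. We show that $p_0^X$ is $(X^*,P)$-generic. It then forces the range of $\dot f$ to be contained in $X^*$, as required.

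Let $D\in X^*$ be dense, and let $p\le p_0^X$ belong to $D$. By Lemma 3.12, $p$ guards $X$. By Lemma 3.15 or Corollary 3.19, it has an $X$-fence $S$.

Conditions (1) and (2) of Lemma 3.14 describe a property of $q$ with parameters $m_p$, $u_p{\restriction}X$, $H_p\cap X$ and $S$. All of these belong to $X$. The condition $p$ itself has this property, since $S\subseteq X$ and $p$ guards $X$. By elementarity some $q\in D\cap X^*$ has it. Then $q\in X$, and $q$ is compatible with $p$ by Lemma 3.14. ∎

*Proof of Theorem 1.2.* Let $G\subseteq P$ be generic. Let $m$ be the union of the $m_p$, and let $u_\alpha$ be the union of the $u_p(\alpha)$, for $p\in G$. By Lemma 3.10 these are functions from $\omega$ to $\omega$, and $u_\alpha\le m$ everywhere. The ordering of $P$ ensures that $u_\alpha<^*u_\beta$ for $\alpha<\beta$.

Let $d(\alpha)=0$ if $\alpha$ is zero or a successor, and $d(\alpha)=i+1$ if $\operatorname{cf}(\alpha)=\omega_i$. Define
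$$f_\alpha=5u_\alpha+d(\alpha)\quad(\alpha<\omega_3),\qquad f_{\omega_3}=5m+4.$$
This sequence is $<^*$-increasing. Moreover, $f_\alpha<_0f_\beta$ whenever $u_\alpha\le u_\beta$ everywhere and $d(\alpha)<d(\beta)$. We find a club $E_\beta$ for each limit $\beta\le\omega_3$.

If $\beta=\omega_3$, take $E_\beta=\omega_3$.

If $\operatorname{cf}(\beta)=\omega$, then by Lemma 3.10(2) there are cofinally many successors $\alpha<\beta$ for which some $p\in G$ has $\alpha,\beta\in F_p$ and $u_p(\alpha)$ identically zero. For these, $u_\alpha\le u_\beta$ everywhere. Let $E_\beta$ be a cofinal set of them of order type $\omega$.

If $\operatorname{cf}(\beta)\in\{\omega_1,\omega_2\}$, let $D_\beta$ be the set of $j\in c_\beta$ such that no hole of a condition in $G$ covers $(\beta,j)$. This set is closed, since it is obtained from $c_\beta$ by removing intervals of the form $(a,b]$. It is unbounded by Lemma 3.10(3). Put $E_\beta=\ell_\beta[D_\beta]$. For $\alpha\in E_\beta$ we have $d(\alpha)<d(\beta)$, and (P2) gives $u_\alpha\le u_\beta$ everywhere.

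So $\langle f_\alpha:\alpha\le\omega_3\rangle$ is a uniform strongly increasing sequence. Lemmas 3.20 and 2.1 now give the theorem. ∎

## 4. Discussion and questions

The assumption $V=L$ was used only for $2^{\omega_2}=\omega_3$, the two square sequences, and the function $g$ of Lemma 3.2. We do not know how far these hypotheses can be weakened. In particular, is a strongly increasing sequence of length $\omega_3$ in ${}^\omega\omega$ consistent with the Chang conjecture $(\omega_3,\omega_2)\twoheadrightarrow(\omega_2,\omega_1)$?

The sequence $\langle f_\alpha:\alpha<\omega_3\rangle$ constructed here is bounded, and Lemma 2.1 relies on this. Can a strongly increasing sequence of length $\omega_3$ be cofinal in $({}^\omega\omega,<^*)$?
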